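# Fleck's congruence for Galois representations and the radius of overconvergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The congruences of Fleck, Weisman, Sun and Wan are estimates for the operator $\psi$ on the trivial $(\varphi,\Gamma)$-module. We prove such an estimate for every $p$-adic representation of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. It follows from an effective form of the Cherbonnier–Colmez theorem: the $(\varphi,\Gamma)$-module of a representation of dimension $d$ is defined on the annulus
$$0<\operatorname{ord}_p(T)<\frac1{6pd}.$$
Here $d$ may be replaced by the nilpotency index of wild inertia modulo $p$. Examples show that the number $6$ cannot be replaced by any constant less than $1$. The proof is a direct successive approximation and does not assume the theorem of Cherbonnier and Colmez.

*2020 Mathematics Subject Classification:* Primary 11F80; Secondary 11B65, 11S15, 11S25.

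## 1. Introduction

Fix a prime $p$. Let $A$ be the ring of series $\sum_{n\in\mathbb Z}c_nT^n$ with $c_n\in\mathbb Z_p$ and $c_n\to0$ as $n\to-\infty$. Put $B=A[1/p]$ and $F=A/pA=\mathbb F_p((T))$. The Frobenius $\varphi$ and the group $\Gamma=\{\gamma_a:a\in\mathbb Z_p^\times\}$ act on $A$ by
$$\varphi(T)=(1+T)^p-1,\qquad \gamma_a(T)=(1+T)^a-1 .$$
Each $x\in A$ is uniquely of the form $\sum_{i=0}^{p-1}(1+T)^i\varphi(x_i)$, and we set $\psi(x)=x_0$.

For integers $\alpha\ge1$, $n\ge0$ and $r$, the binomial theorem gives
$$\psi^\alpha\big((1+T)^{-r}(-T)^n\big)=\sum_{l\ge0}C_lT^l,\qquad C_l=\sum_{k\equiv r\ (\mathrm{mod}\ p^\alpha)}\binom nk(-1)^k\binom{(k-r)/p^\alpha}{l}.$$
These coefficients satisfy
$$\operatorname{ord}_p(C_l)\ge\left\lfloor\frac{n-p^{\alpha-1}-lp^\alpha}{p^{\alpha-1}(p-1)}\right\rfloor. \tag{1.1}$$
The case $l=0$ is due to Fleck (1913) when $\alpha=1$, and to Weisman [We] for general $\alpha$. Wan found the case $\alpha=1$ while looking for a sharp estimate for $\psi$ in Fontaine's theory. Sun [S] then treated polynomial weights for all $\alpha$, and (1.1) in the stated form is in [Wa]. Analogues for Lubin–Tate groups are studied in [M]. All these results concern the coefficient ring itself, whereas in Fontaine's theory $\psi$ acts on the module attached to an arbitrary Galois representation.

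We recall this module from [F]. Let $G=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ and let $H$ be the kernel of the cyclotomic character, so that $G/H=\Gamma$. The field of norms identifies $H$ with $\mathrm{Gal}(F^{\rm sep}/F)$. Both $G$ and $\varphi$ act on the completed maximal unramified extension $\mathbf A$ of $A$. For a finitely generated $\mathbb Z_p$-module $L$ with continuous $G$-action, put
$$D(L)=(\mathbf A\otimes_{\mathbb Z_p}L)^H .$$
This functor is exact and compatible with tensor products and duals, and $\mathbf A\otimes_AD(L)=\mathbf A\otimes L$. The module $D(L)$ carries commuting semilinear actions of $\varphi$ and $\Gamma$, and $\psi$ is defined on it as on $A$. If only $H$ acts on $L$, one still has $\varphi$ and $\psi$. For $V=L[1/p]$ put $D(V)=D(L)[1/p]$. The *matrix of $\varphi$* in a basis $(e_a)$ is the matrix $P$ with $\varphi(e_b)=\sum_aP_{ab}e_a$.

For $\rho>0$ define
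$$v_\rho\Big(\sum c_nT^n\Big)=\inf_n\big(n+\rho\operatorname{ord}_p(c_n)\big),\qquad A_\rho=\{x\in A: v_\rho(x)>-\infty\},\qquad B_\rho=A_\rho[1/p].$$
Thus $B_\rho$ is the ring of bounded analytic functions on the annulus $0<\operatorname{ord}_p(T)<1/\rho$. Let $R(V)$ be the infimum of those $\rho\ge p-1$ for which $\varphi$ has its matrix in $\mathrm{GL}_d(B_\rho)$ in some basis of $D(V)$.

The theorem of Cherbonnier and Colmez [CC1] says that $R(V)$ is finite for every representation $V$ of $G$. Further proofs were given by Berger and Colmez [BC] and by Kedlaya [K]. The radius obtained in [BC] depends on a finite extension of $\mathbb Q_p$ over which $L/12pL$ is trivial. For the related $(\varphi,\tau)$-modules, Gao and Liu [GL] obtained a radius depending only on the base field and the dimension. As far as we know, the order of growth of $R(V)$ with the dimension has not been determined before.

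Let $I_w\subset G$ be the wild inertia group, and let $L$ be free of rank $d\ge1$ over $\mathbb Z_p$. The *wild length* of $L$ is the least $m$ such that
$$(g_1-1)\cdots(g_m-1)L\subseteq pL\quad\text{for all } g_1,\dots,g_m\in I_w .$$
As $I_w$ is a normal pro-$p$ subgroup, $m$ is at most the number of composition factors of $L/pL$. In particular $m\le d$.

**Theorem 1.1.** *Let $L$ be a free $\mathbb Z_p$-representation of $G$ of rank $d$ and wild length $m$. There are a basis $e_1,\dots,e_d$ of $D(L)$, integers $k_a\in[0,m-1]$ and rational numbers $\theta_a\in[0,1)$ such that the matrix $P$ of $\varphi$ satisfies*
$$\begin{aligned}v_{6pm}(P_{ab})&\ge 6p(k_b-k_a)+p\theta_b-\theta_a,\\ v_{6pm}\big((P^{-1})_{ab}\big)&\ge 6p(k_b-k_a)+\theta_b-p\theta_a .\end{aligned}\tag{1.2}$$
*In this basis every element of $\Gamma$ has its matrix in $\mathrm{GL}_d(A_{6m})$. In particular,*
$$R(L[1/p])\le 6pm\le 6pd .$$

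For example, $R(L[1/p])\le6p$ whenever $L/pL$ is semisimple, whatever its dimension. The next theorem shows that the bound has the right order in both $p$ and $d$.

**Theorem 1.2.** *Let $\alpha\ge2$ and $d=p^{\alpha-1}(p-1)$. There is a $d$-dimensional $\mathbb Q_p$-representation $V$ of $G$, with finite image, such that*
$$R(V)\ge(p-1)(p^\alpha-2p+1)>pd-2p^2 .$$

So the best constant in place of $6$ lies between $1$ and $6$. We have not determined it.

The first consequence of Theorem 1.1 extends (1.1) to all representations.

**Corollary 1.1.** *Let $L$, $m$ and $(e_a)$ be as in Theorem 1.1. Let $\alpha\ge1$ and $n,r,l\in\mathbb Z$, and let $c$ be the coefficient of $T^le_a$ in $\psi^\alpha\big((1+T)^{-r}T^ne_b\big)$. Then*
$$\operatorname{ord}_p(c)\ge\left\lfloor\frac{n-lp^\alpha}{6mp^\alpha}\right\rfloor. \tag{1.3}$$
*The same holds for the dual basis of $D(L^*)$.*

*Proof.* The dual basis satisfies (1.2) with $m-1-k_a$ and $-\theta_a$ in place of $k_a$ and $\theta_a$. We treat both cases together by using only that $|\theta_a|<1$. For $x=\sum x_ae_a$ with $x_a\in A$, put
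$$w(x)=\min_a\big(v_{6pm}(x_a)+6pk_a+\theta_a\big),\qquad w'(x)=\min_a\big(v_{6m}(x_a)+6k_a+\theta_a\big).$$
Note that $w\ge w'$. Write $x=\sum y_a\varphi(e_a)$, so that $\psi(x)=\sum\psi(y_a)e_a$. By (1.2),
$$v_{6pm}(y_a)+6pk_a+p\theta_a\ge w(x).$$
Inequality (2.2) below now gives $w'(\psi x)+1\ge(w(x)+1)/p$. Hence
$$w'(\psi^\alpha x)+1\ge\frac{w(x)+1}{p^\alpha}. \tag{1.4}$$
For $x=(1+T)^{-r}T^ne_b$ we have $w(x)+1>n$. Therefore
$$l+6m\operatorname{ord}_p(c)+6(m-1)+2>n/p^\alpha .$$
So the integer $\operatorname{ord}_p(c)$ exceeds $(n-lp^\alpha)/(6mp^\alpha)-1$, which gives (1.3). ∎

The factor $m$ in (1.3) cannot be omitted. Indeed, suppose that (1.3) holds for $\alpha=1$ and $n=0$, with a denominator $\rho\ge p-1$, for some basis and its dual. Apply the identity
$$x=\sum_{r=0}^{p-1}(1+T)^r\varphi\psi\big((1+T)^{-r}x\big)$$
to the entries of $P^{-1}$ and $P$. By (2.1) below we get $P\in\mathrm{GL}_d(A_\rho)$. So Theorem 1.2 bounds $\rho$ from below.

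**Corollary 1.2.** *Let $x\in D(L)$ with $\psi(x)=x$. The coordinates of $x$ in the basis of Theorem 1.1 lie in $A_{6m}$. In particular, they converge at $T=\zeta-1$ for every root of unity $\zeta$ of order $p^\alpha$ with $p^{\alpha-1}(p-1)>6m$.*

*Proof.* Given $k\ge1$, choose $y\equiv x\pmod{p^k}$ with coordinates in $\mathbb Z_p((T))$. Then $w(y)>-\infty$, and $x\equiv\psi^Ny\pmod{p^k}$ for all $N$. By (1.4), $w'(\psi^Ny)\ge-2$ for large $N$. As $k$ is arbitrary, $w'(x)\ge-2$. ∎

The group $D(L)^{\psi=1}$ is the first Iwasawa cohomology group of $L$, and the reciprocity law of [CC2] evaluates its elements at roots of unity of sufficiently large order. Corollary 1.2 says explicitly where the coordinates converge. When $p>6d+1$, they converge at every $\zeta-1$ with $\zeta\neq1$ of $p$-power order.

**Corollary 1.3.** *Let $K/\mathbb Q_p$ be finite, and let $p^s$ be the $p$-part of its ramification index. Let $L$ be a free $\mathbb Z_p$-representation of $G_K$, of wild length $m$ with respect to $I_w\cap G_K$. Then $(\mathbf A\otimes L)^{H\cap G_K}[1/p]$ has a $B$-basis in which the matrix of $\varphi$ is invertible over $B_\rho$, where $\rho=6p^{s+1}m$.*

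*Proof.* Put $L'=\mathrm{Ind}_{G_K}^GL$. The group $I_w\cap G_K$ has index $p^s$ in $I_w$. By Mackey's formula, $L'/pL'$ has an $I_w$-stable filtration with $m$ steps whose quotients are direct sums of permutation modules of dimension $p^s$. So $L'$ has wild length at most $p^sm$. By the same formula, the $\varphi$-module in question is a direct summand of $D(L')[1/p]$. Apply Theorem 1.1 and Lemma 2.3. ∎

Section 2 contains five lemmas. We prove Theorem 1.1 in Section 3 and Theorem 1.2 in Section 4.

## 2. Some Lemmas

For $x,y\in A_\rho$ we have $v_\rho(xy)\ge v_\rho(x)+v_\rho(y)$, and $v_\rho(x)$ is nondecreasing in $\rho$. Also $v_\rho(\gamma x)=v_\rho(x)$ for $\gamma\in\Gamma$, because $\gamma(T)/T$ is a unit of $\mathbb Z_p[[T]]$. For a matrix, $v_\rho$ denotes the minimum over the entries.

**Lemma 2.1.** *Let $\rho\ge p-1$ and $x\in A$. Then*
$$v_\rho(\varphi x)\ge p\,v_{\rho/p}(x), \tag{2.1}$$
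$$v_{\rho/p}(\psi x)\ge\frac{v_\rho(x)-p+1}{p}. \tag{2.2}$$

*Proof.* By linearity and continuity it is enough to take $x=T^n$ with $n\in\mathbb Z$. By monotonicity we may then take $\rho=p-1$.

We have $\varphi(T)=T^p(1+z)$ with $z=\sum_{i=1}^{p-1}\binom piT^{i-p}\in pA$ and $v_{p-1}(z)\ge0$. Thus $v_{p-1}((1+z)^{\pm1})\ge0$, and (2.1) follows.

For $n\ge0$, the case $\alpha=1$ of (1.1) gives $(p-1)\operatorname{ord}_p(C_l)\ge n-lp-p+1$, which is (2.2). For $n<0$ put $Q=\varphi(T)/T$, a polynomial with $v_{p-1}(Q)=p-1$. Then $T^n=\varphi(T^n)Q^{-n}$, so $\psi(T^n)=T^n\psi(Q^{-n})$. By the case already treated,
$$v_{(p-1)/p}(\psi T^n)\ge n+\frac{-(p-1)n-p+1}{p}=\frac{n-p+1}{p}.\qquad∎$$

**Lemma 2.2.** *Let $\rho\ge p-1$ and $P,Q\in\mathrm{GL}_d(A_\rho)$. If $X\in M_d(B)$ and $P\varphi(X)=XQ$, then $X\in M_d(B_{\rho/p})$.*

*Proof.* We may assume that $X\in M_d(A)$. It is fixed by the $\mathbb Z_p$-linear map $\Psi(Y)=\psi(P^{-1}YQ)$ of $M_d(A)$. By (2.2) there is a constant $c\ge0$ such that
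$$v_{\rho/p}(\Psi Y)\ge\frac{v_\rho(Y)-c}{p}\ge\frac{v_{\rho/p}(Y)-c}{p}.$$
Given $k\ge1$, choose $Y\equiv X\pmod{p^k}$ with entries in $\mathbb Z_p((T))$. Then $X\equiv\Psi^NY\pmod{p^k}$, and $v_{\rho/p}(\Psi^NY)\ge-c-1$ for large $N$. As $k$ is arbitrary, $v_{\rho/p}(X)\ge-c-1$. ∎

**Lemma 2.3.** *Let $V$ be a $\mathbb Q_p$-representation of $H$, and let $\rho\ge p-1$ be rational. Suppose that $\varphi$ has its matrix in $\mathrm{GL}_d(B_\rho)$ in some basis of $D(V)$. Let $O$ be $\mathbb Z_p$ or $\mathbb Z_p[\zeta_p]$, with $\varphi$ acting trivially on $O$. Then every direct summand of the $\varphi$-module $O\otimes D(V)$ has a basis in which the matrix of $\varphi$ is invertible over $O\otimes B_\rho$.*

*Proof.* Let $L\subset V$ be a stable lattice. The ring $A$ is a discrete valuation ring with uniformizer $p$. So $D(L)$ has a basis related to the given one by a triangular matrix $S$ whose diagonal entries are powers of $p$. Since $\mathbb Z_p((T))$ is $p$-adically dense in $A$, we can take the other entries in $\mathbb Z_p((T))[1/p]$. Then $S$ and $\varphi(S)$ lie in $\mathrm{GL}_d(B_\rho)$. Hence we may assume that the matrix $P$ of $\varphi$ lies in $\mathrm{GL}_d(A_\rho)$.

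Let $\Pi$ be the matrix of the projector onto the summand. It satisfies $P\varphi(\Pi)=\Pi P$. Apply Lemma 2.2 to its components in a $\mathbb Z_p$-basis of $O$. We find that $\Pi$ has entries in $O\otimes B_{\rho/p}$.

This is the ring of bounded analytic functions on an open annulus over a discretely valued field. As $\rho$ is rational, each nonzero element has finitely many zeros and is a polynomial times a unit (see [L]). So the ring is a principal ideal domain, and there is $S'\in\mathrm{GL}_d(O\otimes B_{\rho/p})$ with $S'^{-1}\Pi S'=\mathrm{diag}(1,\dots,1,0,\dots,0)$. The matrix $S'^{-1}P\varphi(S')$ is block diagonal, and it lies in $\mathrm{GL}_d(O\otimes B_\rho)$ by (2.1). ∎

From now on put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Set
$$\gamma=\gamma_{1+q},\qquad \kappa=p+q-1 .$$
In $F$ we have $\gamma(T)/T=1+T^{q-1}+T^q$.

Call an $\mathbb F_p$-representation $W$ of $G$ *tame* if $I_w$ acts trivially on it. In that case the inertia group of $H$ acts through a group of order prime to $p$. So $H$ acts on $W$ through $\mathrm{Gal}(F'/F)$, where $F'=k((\pi))$, $\pi^N=T$, $p\nmid N$, and $k$ is a finite field containing the $N$th roots of unity. Thus
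$$D(W)=(F'\otimes W)^{\mathrm{Gal}(F'/F)} .$$
Let $v$ be the valuation of $F'$ with $v(T)=1$. Extend it to $F'\otimes W$ by taking the minimum over the coordinates in a basis of $W$.

The element $\gamma$ lifts to some $g\in I_w$, which acts trivially on $W$ and on $k$. Taking the residue of $h(\pi)/\pi$ defines a homomorphism from the pro-$p$ group $I_w$ to $\mu_N$, and this homomorphism must be trivial. Hence $g(\pi)=\pi\,(\gamma(T)/T)^{1/N}$. We denote this automorphism of $F'$ by $\gamma$ too. Then $\varphi$ and $\gamma$ act on $D(W)\subseteq F'\otimes W$ coordinate by coordinate, and
$$v(\varphi x)=p\,v(x),\qquad v(\gamma x-x)\ge v(x)+q-1. \tag{2.3}$$

**Lemma 2.4.** *Let $W$ be tame. Then $D(W)$ has a basis $e_a=T^{\theta_a}w_a$, where $\theta_a\in[0,1)\cap\frac1N\mathbb Z$ and $(w_a)$ is a $k$-basis of $k\otimes W$. In this basis $\gamma$ has the matrix $\mathrm{diag}\big((\gamma(T)/T)^{\theta_a}\big)$, and $\varphi$ has a matrix $\big(c_{ab}T^{p\theta_b-\theta_a}\big)$ with $(c_{ab})$ invertible over $\mathbb F_p$.*

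*Proof.* The group $\mathrm{Gal}(F'/F)$ preserves each space $k\pi^n\otimes W$. Let $M(n)$ be the subspace of invariants, so that $M(n+N)=TM(n)$. Then $\mathbb F_p$-bases of $M(0),\dots,M(N-1)$ together form an $F$-basis of $D(W)$ of the required shape. Since $F'\otimes_FD(W)=F'\otimes W$, the $w_a$ form a $k$-basis of $k\otimes W$.

The $w_a$ are fixed by $\gamma$, and $\varphi(w_b)=\sum_a c_{ab}w_a$ with $(c_{ab})$ invertible over $k$. This gives the two matrices. Their entries lie in $F$, so $c_{ab}\in\mathbb F_p$. ∎

The next lemma is a quantitative statement about Herr's complex [H]. Its last step is the inversion of $\gamma-1$ on the kernel of $\psi$, an idea used in [CC1] and [H]. What matters here is that the loss $\kappa$ does not depend on $W$.

**Lemma 2.5.** *Let $W$ be tame, let $a,b\in D(W)$ and let $s\ge1$. Suppose that*
$$v\big((\gamma-1)a-(\varphi-1)b\big)\ge-s .$$
*Then there is $y\in D(W)$ such that $a'=a+(\varphi-1)y$ and $b'=b+(\gamma-1)y$ satisfy*
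$$v(a')\ge-(s+\kappa),\qquad v(b')\ge-\frac{s+\kappa}p .$$

*Proof.* Each $x\in F'\otimes W$ can be written as $\sum_{i=0}^{p-1}T^i\varphi(y_i)$. As $p\nmid N$, the nonzero terms have distinct valuations. So if we write $x=\sum_{i=0}^{p-1}(1+T)^i\varphi(x_i)$, then
$$v(x_i)\ge\frac{v(x)-p+1}p\qquad(0\le i<p). \tag{2.4}$$
In particular $v(\psi x)+1\ge(v(x)+1)/p$. Since $v$ is discrete, there is $n\ge1$ with $v(\psi^{n+1}a)\ge-1$. Take $y=-\sum_{i=1}^n\psi^ia$. Then $\psi a'=\psi^{n+1}a$, so
$$v(\psi a')\ge-1 .$$

Put $c=(\gamma-1)a-(\varphi-1)b$. This also equals $(\gamma-1)a'-(\varphi-1)b'$. Applying $\psi$ gives
$$(1-\psi)b'=(\gamma-1)\psi a'-\psi c .$$
The right side has valuation at least $-(s+p-1)/p$. If $v(b')<-1$, then $v(\psi b')>v(b')$, so the left side has valuation $v(b')$. Hence in every case
$$v(b')\ge-\frac{s+p-1}p\ge-s .$$
This proves the bound for $b'$.

Now write $a'=\sum(1+T)^i\varphi(a_i)$, and compare components in the equation $(\gamma-1)a'=c-b'+\varphi b'$. For $1\le i<p$ we obtain
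$$(1+T)^{iq/p}\gamma(a_i)-a_i=(c-b')_i .$$
The element $(1+T)^{iq/p}-1$ has valuation $q/p$, which is less than $q-1$. So by (2.3) the left side has valuation exactly $v(a_i)+q/p$. By (2.4) it follows that
$$p\,v(a_i)\ge-s-p+1-q=-(s+\kappa).$$
Finally $p\,v(a_0)=p\,v(\psi a')\ge-p\ge-(s+\kappa)$. This proves the bound for $a'$. ∎

## 3. Proof of Theorem 1.1

We refine the $p$-adic filtration of $D(L)$ so that all its quotients are tame. We then improve the basis one step at a time by Lemma 2.5. Put
$$\lambda=6p,\qquad \sigma=\frac{p-1}m .$$
Since $\kappa\le2p+1$ and $\sigma\le p-1$, we have
$$\lambda\ge2\kappa+\sigma,\qquad \lambda\ge2\kappa+1. \tag{3.1}$$

**Step 1: the filtration.** Let $J$ be the augmentation ideal of $\mathbb Z_p[I_w]$. Put $L_i=J^iL+pL$ for $0\le i\le m$, and $L_{i+m}=pL_i$ for all $i\ge0$. These lattices are $G$-stable, and the representations $W_i=L_i/L_{i+1}$ are tame. We identify $W_{i+m}$ with $W_i$ through multiplication by $p$, and we use one field $F'$ for all the $W_i$.

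Choose bases of $D(W_0),\dots,D(W_{m-1})$ by Lemma 2.4, and lift them to $D(L_0),\dots,D(L_{m-1})$ respectively. Together they form a basis $e_1,\dots,e_d$ of $D(L)$. Put $k_a=i$ if $e_a$ comes from $W_i$, and let $\theta_a$ be its exponent in Lemma 2.4.

For $j\ge0$ let
$$\mathfrak P_j=\{X\in M_d(A):\ m\operatorname{ord}_p(X_{ab})+k_a-k_b\ge j\ \text{ for all } a,b\}.$$
These are the matrices of the endomorphisms that map each $D(L_i)$ into $D(L_{i+j})$. We have $\mathfrak P_i\mathfrak P_j\subseteq\mathfrak P_{i+j}$ and $\mathfrak P_{j+m}=p\mathfrak P_j$. The matrices $P$ of $\varphi$ and $U$ of $\gamma$ are units of the ring $\mathfrak P_0$, and
$$P\varphi(U)=U\gamma(P). \tag{3.2}$$

By Lemma 2.4 we have $P\equiv X_0$ and $U\equiv Y_0$ modulo $\mathfrak P_1$, for matrices of the following form. The matrix $Y_0$ is diagonal with entries in $\mathbb Z_p[[T]]^\times$. The matrix $X_0$ equals $(c_{ab}T^{p\theta_b-\theta_a})$, where $(c_{ab})\in\mathrm{GL}_d(\mathbb Z_p)$, and $c_{ab}=0$ unless $k_a=k_b$ and $p\theta_b-\theta_a\in\mathbb Z$.

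For $j\ge1$ the quotient $M_j=\mathfrak P_j/\mathfrak P_{j+1}$ is the $(\varphi,\Gamma)$-module of the tame representation $\bigoplus_{i=0}^{m-1}\mathrm{Hom}(W_i,W_{i+j})$. In terms of matrices, $\varphi$ and $\gamma$ act on it by
$$x\mapsto X_0\varphi(x)X_0^{-1},\qquad x\mapsto Y_0\gamma(x)Y_0^{-1}. \tag{3.3}$$

**Step 2: measuring matrices.** Let $t>0$, and let each of $\xi,\eta$ be one of the vectors $\theta$ and $p\theta$. For $X\in M_d(A)$ put
$$V_t(X;\xi,\eta)=\min_{a,b}\big(v_{mt}(X_{ab})+t(k_a-k_b)+\xi_a-\eta_b\big).$$
This is unchanged when $\gamma$ is applied to the entries, and
$$V_t(XY;\xi,\eta')\ge V_t(X;\xi,\eta)+V_t(Y;\eta,\eta').$$
By (2.1),
$$V_t(\varphi X;p\theta,p\theta)\ge p\,V_{t/p}(X;\theta,\theta)\qquad(t\ge\sigma). \tag{3.4}$$

We also need the order of $X$ in $T$ modulo $\mathfrak P_{j+1}$. Let $o_j(X;\xi,\eta)$ be the minimum of $n+\xi_a-\eta_b$ over all $a,b,n$ such that the coefficient $c$ of $T^n$ in $X_{ab}$ satisfies $m\operatorname{ord}_p(c)+k_a-k_b\le j$. Then $o_j$ obeys the ultrametric inequality, and
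$$o_j(X;\xi,\eta)\ge V_t(X;\xi,\eta)-tj\qquad(t>0). \tag{3.5}$$

By Lemma 2.4, the map $e_b\mapsto e_a$ equals $T^{\theta_a-\theta_b}$ times the map $w_b\mapsto w_a$. Hence, for $X\in\mathfrak P_j$, the number $o_j(X;\theta,\theta)$ is the valuation $v$ of the class of $X$ in $M_j$.

Every class in $M_j$ has a representative all of whose nonzero coefficients satisfy $m\operatorname{ord}_p(c)+k_a-k_b=j$. For this representative (3.5) is an equality for all $t$. We call such a representative *pure*.

**Step 3: the induction.** We construct matrices $X_i,Y_i\in\mathfrak P_i$ for $i\ge1$ such that, for all $t>0$,
$$V_t(X_i;\theta,p\theta)\ge\kappa-\lambda i+ti,\qquad V_t(Y_i;\theta,\theta)\ge\frac{\kappa-\lambda i}p+ti. \tag{3.6}$$
At the same time we modify the basis, so that at stage $j$ we have
$$P\equiv P':=\sum_{i=0}^{j-1}X_i,\qquad U\equiv U':=\sum_{i=0}^{j-1}Y_i\pmod{\mathfrak P_j}. \tag{3.7}$$
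Step 1 gives stage $1$. Suppose that we have reached stage $j\ge1$, and put
$$Z=P'\varphi(U')-U'\gamma(P')=\sum_{0\le i,i'<j}Z_{ii'},\qquad Z_{ii'}=X_i\varphi(Y_{i'})-Y_{i'}\gamma(X_i).$$
By (3.2) and (3.7), $Z\in\mathfrak P_j$. We claim that
$$o_j(Z;\theta,p\theta)\ge2\kappa-\lambda j. \tag{3.8}$$

Let $t\ge\sigma$, and consider the four numbers
$$V_t(X_i;\theta,p\theta),\quad V_t(\gamma X_i;\theta,p\theta),\quad V_t(Y_i;\theta,\theta),\quad V_t(\varphi Y_i;p\theta,p\theta).$$
For $i=0$ they are nonnegative. For $1\le i<j$ they are at least $\kappa-(\lambda-t)i$, by (3.4), (3.6) and the inequality $\kappa-\lambda i<0$. We now bound $o_j(Z_{ii'};\theta,p\theta)$ by (3.5), in three cases.

*Case 1: $i,i'\ge1$.* Take $t=\lambda$. The bound is $2\kappa-\lambda j$.

*Case 2: exactly one of $i,i'$ is zero.* Take $t=\sigma$. By (3.1) the bound is at least
$$\kappa-(\lambda-\sigma)(j-1)-\sigma j=\kappa+\lambda-\sigma-\lambda j\ge2\kappa-\lambda j .$$

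*Case 3: $i=i'=0$.* Take $t=\sigma$. The bound is $-\sigma j$, which is at least $2\kappa-\lambda j$ by (3.1).

This proves (3.8).

Put $C=X_0\varphi(Y_0)$, which is congruent to $Y_0\gamma(X_0)$ modulo $\mathfrak P_1$. Let $a,b,c\in M_j$ be the classes of $(P-P')X_0^{-1}$, $(U-U')Y_0^{-1}$ and $ZC^{-1}$. Reduce (3.2) modulo $\mathfrak P_{j+1}$ and multiply on the right by $C^{-1}$. In view of (3.3), the result is
$$(\gamma-1)a-(\varphi-1)b=c\quad\text{in } M_j .$$
The matrix $C^{-1}$ is block diagonal, and its entry in row $a$ and column $b$ has $T$-adic order at least $\theta_b-p\theta_a$. So (3.8) gives $v(c)\ge-s$, where $s=\lambda j-2\kappa\ge1$.

Lemma 2.5 now provides $y\in M_j$ for which
$$v(a')\ge\kappa-\lambda j,\qquad v(b')\ge\frac{\kappa-\lambda j}p .$$
Lift $y$ to $\mathfrak P_j$ and change the basis by the matrix $1+y$. The new matrices of $\varphi$ and $\gamma$ are
$$(1+y)^{-1}P\varphi(1+y)\equiv P'+a'X_0,\qquad (1+y)^{-1}U\gamma(1+y)\equiv U'+b'Y_0\pmod{\mathfrak P_{j+1}}.$$
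Let $X_j$ and $Y_j$ be pure representatives of $a'X_0$ and $b'Y_0$. They satisfy (3.6), and (3.7) holds at stage $j+1$.

**Step 4: the limit.** The successive bases converge $p$-adically to a basis of $D(L)$ in which $P=\sum_{i\ge0}X_i$. By (3.6),
$$V_\lambda(P-X_0;\theta,p\theta)\ge\kappa .$$
The numbers $V_\lambda(X_0;\theta,p\theta)$ and $V_\lambda(X_0^{-1};p\theta,\theta)$ are nonnegative. The series
$$P^{-1}=\sum_{n\ge0}\big(-X_0^{-1}(P-X_0)\big)^nX_0^{-1}$$
converges $p$-adically, because $P-X_0\in\mathfrak P_1$. Hence
$$V_\lambda(P;\theta,p\theta)\ge0,\qquad V_\lambda(P^{-1};p\theta,\theta)\ge0,$$
which is (1.2).

Finally let $\delta\in\Gamma$ have the matrix $U_\delta\in\mathrm{GL}_d(A)$. Then
$$P\varphi(U_\delta)=U_\delta\,\delta(P),\qquad \delta(P)\varphi(U_\delta^{-1})=U_\delta^{-1}P .$$
Lemma 2.2 with $\rho=6pm$ shows that $U_\delta\in\mathrm{GL}_d(A_{6m})$. This proves Theorem 1.1. ∎

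## 4. Proof of Theorem 1.2

Let $K$ be the subfield of $\mathbb Q_p(\mu_{p^\alpha})$ fixed by the $(p-1)$th roots of unity in $\mathbb Z_p^\times$. It is totally ramified over $\mathbb Q_p$, of degree $e=p^{\alpha-1}$. Put
$$u=\frac{p^\alpha-1}{p-1}-2 .$$
Then $1\le u<pe/(p-1)$ and $p\nmid u$. So there is a character of $K^\times/K^{\times p}$ that is nontrivial on the $u$th group of units and trivial on the next one (see [FV, Chapter I, §5]). By local class field theory it gives a character $\eta:G_K\to\mu_p$. In the upper numbering, $\eta$ is nontrivial on $G_K^u$ and trivial on $G_K^{u+1}$.

Put $O=\mathbb Z_p[\zeta_p]$ and
$$V=\mathrm{Ind}_{G_K}^G\,O(\eta)[1/p].$$
This representation has finite image, and its dimension over $\mathbb Q_p$ is $d=p^{\alpha-1}(p-1)$.

We first bound the ramification of $\eta|_H$ from below. Let $K_\infty=\mathbb Q_p(\mu_{p^\infty})$. The first positive upper break of $K_\infty/K$ is $(p^\alpha-1)/(p-1)=u+2$, and up to this point the Herbrand function of $K_\infty/K$ is $t\mapsto(p-1)t$. Hence
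$$G_K^u=(G_K^u\cap H)\,G_K^{u+1},$$
so $\eta$ is nontrivial on $G_K^u\cap H$. By [Wi, §3.3], the field of norms identifies $G_K^t\cap H$ with the upper ramification group of $\mathrm{Gal}(F^{\rm sep}/F)$ whose index is the value of this Herbrand function at $t$. Thus $\eta|_H$ cuts out a cyclic extension of $F$ of degree $p$ whose break $\beta$ satisfies
$$\beta\ge(p-1)u=p^\alpha-2p+1. \tag{4.1}$$

Now let $\rho>R(V)$ be rational, and put $\varpi=\zeta_p-1$. The character $\eta|_H$ is a direct summand of $O\otimes V$ as a representation of $H$. By Lemma 2.3, its $\varphi$-module has a generator on which $\varphi$ acts by a unit $f$ of $O\otimes B_\rho$. Scale the generator by a power of $\varpi$. Then
$$f=\varphi(z)/z,\qquad z\in(O\otimes\mathbf A)^\times,\qquad h(z)=\eta(h)^{-1}z\quad(h\in H).$$

Since $\eta\equiv1\pmod\varpi$, the residue of $z$ lies in $F^\times$. Divide $z$ by a lift of this residue of the form $T^nz_0$ with $z_0\in\mathbb Z_p[[T]]^\times$. By (2.1), $f$ remains a unit of $O\otimes B_\rho$. We may therefore write
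$$z=1+\varpi y,\qquad f=1+\varpi a .$$
Modulo $\varpi$ we have $\bar y^p-\bar y=\bar a$, and $h$ fixes $\bar y$ exactly when $\eta(h)=1$. By Artin–Schreier theory, $\bar a\in F$ has a pole of order at least $\beta$. Write $f=\sum c_nT^n$. It follows that
$$\operatorname{ord}_p(c_{n_0})=\frac1{p-1}\quad\text{for some } n_0\le-\beta. \tag{4.2}$$

For $0<t<1/\rho$ let $N_t(f)=\min_n(\operatorname{ord}_p(c_n)+nt)$ be the Gauss valuation. Both $N_t(f)$ and $N_t(1/f)=-N_t(f)$ are concave in $t$, so $N_t(f)$ is affine in $t$. It vanishes for small $t$, because $f\equiv1\pmod\varpi$. So it vanishes on the whole interval. By (4.2), this gives
$$\frac1{p-1}-\beta t\ge0\quad\text{for all } 0<t<1/\rho .$$
Therefore $\rho\ge(p-1)\beta$. Together with (4.1), this yields
$$R(V)\ge(p-1)(p^\alpha-2p+1)=pd-(p-1)(2p-1)>pd-2p^2 .\qquad∎$$
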